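\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sapir's bound on non-simple closed geodesics]{A short proof of Sapir's bound on the number of non-simple closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sapir proved that a compact negatively curved surface carries at most $(c_XL)^{c_\S\sqrt K}$ closed geodesics of length at most $L$ with at most $K$ self-intersections. We give a short, elementary proof. Counting chords inside one triangle shows that such a geodesic follows a simple multicurve, apart from $O(\sqrt K)$ corrections.
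\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\S$ is a compact, connected, oriented surface, and $X$ is a metric of negative curvature for which the boundary, if there is one, is geodesic. Sapir \cite{Sap15} bounded the number of closed geodesics of $X$ in terms of their length and their self-intersection number together. The purpose of this note is to derive her bound from a count that takes place in a single triangle.

\subsection{Statement of results}

Write $l_X(\gamma)$ for the length of a closed geodesic $\gamma$, and $i(\gamma,\gamma)$ for the least number of double points of a generic curve freely homotopic to it. Set
\[
 \G^c(L,K)=\{\gamma \text{ a closed geodesic} \ | \ l_X(\gamma)\leq L,\ i(\gamma,\gamma)\leq K\}.
\]
Our geodesics are oriented and need not be primitive. The other usual conventions give a smaller count. We prove the main theorem of \cite{Sap15}, which is Theorem 1.2 there.

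\begin{theorem}[Sapir]
\label{thm:Main}
There are constants $c_X$, depending on $X$, and $c_\S$, depending on $\S$ alone, such that
\[
 \#\G^c(L,K)\leq \min\left\{c_Xe^{\delta L},\ (c_XL)^{c_\S\sqrt K}\right\}
\]
whenever $L\geq 0$ and $K\geq 1$. Here $\delta$ denotes the topological entropy of the geodesic flow of $X$.
\end{theorem}

In particular, $\#\G^c(L,K)$ grows subexponentially in $L$ when $K=o(L^2/\log^2L)$. The first term of the minimum does not involve $K$, and we take it from the prime geodesic theorem, as Sapir does. The content of the theorem is the second term.

\subsection{Previous results}

For fixed $K$ and a hyperbolic metric, Birman and Series \cite{BS85} showed that $\#\G^c(L,K)$ is bounded by a polynomial in $L$, and Mirzakhani \cite{Mir08,Mir16} found the asymptotics. We do not revisit the precise growth for fixed $K$.

Sapir's proof of Theorem \ref{thm:Main} cuts a geodesic into $O(\sqrt K)$ simple arcs and then counts simple arcs. It works in a singular flat metric, approximated by negatively curved ones, and it controls the number of arcs through the pairs of pants and one-holed tori that subarcs fill. Sharper estimates later came from counting mapping class group orbits \cite{Sap16a,Sap16b}; see also \cite{AS16}.

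More recently, Torkaman \cite{Tor26} and Parlier \cite{Par26} have encoded a curve by words, after reordering its strands according to their endpoints at infinity. Parlier obtains a polynomial in $L$ times $e^{c_\S\sqrt K}$, with explicit constants. This is stronger than the second term in Theorem \ref{thm:Main}, and we do not recover it. His argument is also the simplest earlier route to Theorem \ref{thm:Main} that we know. It orders the strands over each edge of a spine by their limit points, and reconstructs the curve from the resulting binary words. It then injects the inversions of these words into the deck group orbits of pairs of crossing axes, and counts the words by means of integer partitions. Closed surfaces are treated by removing a disc.

The proof below needs none of these steps. The strands stay in the order in which they lie on the surface, and a crossing is only used in the triangle where it occurs. Unlike the proofs of Sapir and Parlier, it never has to show that two long arcs intersect. The square root appears by balancing two counts: for any $q$, a geodesic can accumulate $q$ new crossings only $O(K/q)$ times, and it can visit a set of $O(q)$ of its own edge crossings only $O(q)$ times.

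Several ingredients are borrowed. The plan of cutting a geodesic into $O(\sqrt K)$ pieces, each with polynomially many possibilities, is Sapir's. Describing a simple curve by its edge weights is classical \cite{BS85}, as is tracing it by translations of integer intervals (see \cite{AHT06}). Comparing a curve with a simple multicurve of the same weights is an idea found in \cite{ES16,Par26}. Lemma \ref{lem:Triangle} is a version for chords of the inequality of Diaconis and Graham \cite{DG77} that bounds the total displacement of a permutation by twice its number of inversions.

\section{Reduction to a closed hyperbolic surface}

We use three standard facts about compact negatively curved surfaces with geodesic boundary, possibly empty.
\begin{enumerate}
 \item[(F1)] Closed geodesics correspond bijectively to non-trivial free homotopy classes, and primitive geodesics to primitive classes. Each closed geodesic is shortest in its class.
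 \item[(F2)] If $\gamma$ is a primitive closed geodesic, then $i(\gamma,\gamma)$ is its number of crossings, that is, of unordered pairs of distinct parameters with the same image. Every iterate of $\gamma$ has self-intersection number at least $i(\gamma,\gamma)$. (See \cite{FHS82,dGS97}.)
 \item[(F3)] The number of primitive closed geodesics of length at most $L$ is $O(e^{\delta L}/L)$. (See \cite{Mar04} for closed surfaces and \cite{PP83,Gui94} for surfaces with boundary.)
\end{enumerate}
The last fact is used only for the first term in Theorem \ref{thm:Main}.

Let $\P_X(L,K)$ be the set of primitive elements of $\G^c(L,K)$ for the metric $X$. It is enough to prove the following.

\begin{theorem}
\label{thm:Closed}
For each closed, oriented hyperbolic surface $Z$, there are constants $C$ and $c$ such that
\[
 \#\P_Z(L,K)\leq (CL)^{c\sqrt K}
\]
for all $L\geq 0$ and $K\geq 1$.
\end{theorem}

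\begin{proof}[Proof of Theorem \ref{thm:Main}, given Theorem \ref{thm:Closed}]
Let $l_0$ be the least length of a closed geodesic of $X$. If $L<l_0$ there is nothing to count, so assume $L\geq l_0$. By (F2), each element of $\G^c(L,K)$ is an iterate of order at most $L/l_0$ of an element of $\P_X(L,K)$. Thus
\[
 \#\G^c(L,K)\leq \frac{L}{l_0}\,\#\P_X(L,K),
\]
and (F3) gives the bound $c_Xe^{\delta L}$.

By Gauss--Bonnet, $\chi(\S)<0$. So we may fix, independently of $X$, a hyperbolic metric $Y$ on $\S$ with geodesic boundary. Let $Z$ be $(\S,Y)$ if $\S$ is closed, and its double otherwise. The constants $C$ and $c$ for $Z$ then depend only on $\S$. By compactness, there is a $\lambda$ such that the $Y$-length of any path is at most $\lambda$ times its $X$-length. By (F1) and (F2), passing to $Y$-geodesic representatives injects $\P_X(L,K)$ into $\P_Z(\lambda L,K)$. Hence, once $c_X\geq\max\{C\lambda,1/l_0\}$,
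\[
 \#\G^c(L,K)\leq \frac{L}{l_0}\,(C\lambda L)^{c\sqrt K}\leq (c_XL)^{(c+1)\sqrt K}. \qedhere
\]
\end{proof}

\section{Strategy of the proof}

Fix a triangulation of $Z$ by embedded convex geodesic triangles. There are only countably many closed geodesics. So after a small generic move of the vertices, no vertex lies on a closed geodesic, and no edge contains a crossing of a primitive closed geodesic.

A \textbf{gate} is an edge together with a direction in which to cross it. Let $E$ be the number of gates. The edges cut any $\gamma\in\P_Z(L,K)$ into \textbf{chords} $\sigma_1,\dots,\sigma_N$, listed in order along $\gamma$ from an arbitrary start, with indices modulo $N$. Each chord joins two different sides of a triangle. Let $e_i$ be the gate through which $\gamma$ passes at the start of $\sigma_i$. We call $e_1,\dots,e_N$ the \textbf{itinerary} of $\gamma$. Two geodesics with the same itinerary are homotopic, by sliding the ends of the chords along the edges. So the itinerary determines $\gamma$.

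A unit segment in the universal cover meets a bounded number of lifted edges, and a lift of $\gamma$ meets each of them at most once. Since the lengths of closed geodesics on $Z$ are bounded away from zero, there is a constant $C$, independent of $\gamma$, with
\begin{equation}
\label{eq:Length}
 \max\{N+1,E\}\leq C\,l_Z(\gamma)\leq CL.
\end{equation}

We count itineraries in three steps.
\begin{itemize}
 \item We write down a map $T$, depending on $2E$ integers, that would trace out $\gamma$ exactly if $\gamma$ were simple. Its error on one chord is controlled by the number of crossings on that chord (Lemma \ref{lem:Triangle}).
 \item We show that $T$ produces the whole itinerary, provided that it is restarted from the true position of $\gamma$ at $O(\sqrt K)$ moments (Lemma \ref{lem:Blocks}).
 \item We count the choices for $T$ and for the restarts (Section \ref{sec:Size}).
\end{itemize}

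\section{Seeing self-intersections in one triangle}

Fix $\gamma\in\P_Z(L,K)$. A gate $e$ leads into a triangle, which has a left exit gate $e^-$ and a right exit gate $e^+$. The chord $\sigma_i$ \textbf{turns left} if $e_{i+1}=e_i^-$, and \textbf{turns right} if $e_{i+1}=e_i^+$.

Let $w(e)$ be the number of points where $\gamma$ meets the edge of $e$, and let $a(e)$ be the number of chords in the triangle ahead that join the edges of $e$ and $e^-$. Both counts ignore the orientation of $\gamma$. Number the points on $e$ by $1,\dots,w(e)$ from left to right, as seen when passing through $e$. Let $k_i$ be the number, on the gate $e_i$, of the initial point of $\sigma_i$. As $\gamma$ has no crossing on an edge,
\begin{equation}
\label{eq:Distinct}
 \text{the pairs } (e_1,k_1),\dots,(e_N,k_N) \text{ are distinct.}
\end{equation}

\begin{defi}
For a gate $e$ and $k\in\Z$, let
\[
 T(e,k)=
 \begin{cases}
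  (e^-,\ k) & \text{if } k\leq a(e),\\
  (e^+,\ k+w(e^+)-w(e)) & \text{if } k>a(e).
 \end{cases}
\]
\end{defi}

Thus the first $a(e)$ points go left and keep their rank from the left, while the others go right and keep their rank from the right. This describes the simple multicurve obtained by reconnecting the same points with disjoint chords. We will only need the formula.

Let $x_i$ be the number of chords that cross $\sigma_i$. By (F2),
\begin{equation}
\label{eq:Total}
 x_1+\dots+x_N=2\,i(\gamma,\gamma)\leq 2K.
\end{equation}

\begin{lem}
\label{lem:Triangle}
Write $e=e_i$. If $\sigma_i$ turns left, then
\[
 k_i\leq a(e)+x_i \quad\text{and}\quad |k_{i+1}-k_i|\leq x_i.
\]
If $\sigma_i$ turns right, then
\[
 k_i> a(e)-x_i \quad\text{and}\quad \big|k_{i+1}-\big(k_i+w(e^+)-w(e)\big)\big|\leq x_i.
\]
\end{lem}

\begin{proof}
Suppose $\sigma_i$ turns left. It cuts off the corner at the common left endpoint of $e$ and $e^-$. Apart from the ends of $\sigma_i$, this corner contains $k_i-1$ of the points on $e$ and $k_{i+1}-1$ of the points on $e^-$. Let $p$ be the number of chords with both ends among these points. Each such chord has one end on $e$ and one on $e^-$, as does $\sigma_i$, so $p+1\leq a(e)$. The remaining points in the corner belong to distinct chords that leave it, and so cross $\sigma_i$. Hence
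\[
 0\leq k_i-1-p\leq x_i \quad\text{and}\quad 0\leq k_{i+1}-1-p\leq x_i.
\]
Both inequalities for a left turn follow.

A right turn is the mirror image. In the inequalities just proved, replace $k_i$, $k_{i+1}$ and $a(e)$ by $w(e)+1-k_i$, $w(e^+)+1-k_{i+1}$ and $w(e)-a(e)$, respectively.
\end{proof}

\section{Bounding the number of blocks in a closed geodesic}

\begin{defi}
An interval $\{s,\dots,t\}\subset\{1,\dots,N\}$ is a \textbf{block} if the gate of $T^{i-s}(e_s,k_s)$ is $e_i$ for all $s\leq i\leq t$.
\end{defi}

The subarc of $\gamma$ given by a block need not be simple, and $T$ need not predict its positions $k_i$ correctly. Only the gates must be right. An error in position is harmless as long as it is smaller than the distance from $k_i$ to the threshold $a(e_i)$, and \eqref{eq:Distinct} says that this distance is rarely small.

\begin{lem}
\label{lem:Blocks}
Let $q=\lceil\sqrt K\rceil$. Then $\{1,\dots,N\}$ can be partitioned into at most $(2E+3)q$ blocks.
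\end{lem}

\begin{proof}
Put $u_0=0$ and $u_i=x_1+\dots+x_i$. Cut $\{1,\dots,N\}$ just after each index $i$ for which at least one of the following holds:
\begin{enumerate}
 \item[(A)] $a(e_i)-q<k_i\leq a(e_i)+q$;
 \item[(B)] $\lfloor u_i/q\rfloor>\lfloor u_{i-1}/q\rfloor$.
\end{enumerate}
By \eqref{eq:Distinct}, at most $2Eq$ indices satisfy (A). By \eqref{eq:Total}, at most $2K/q\leq 2q$ satisfy (B). So we get at most $2Eq+2q+1\leq(2E+3)q$ intervals.

Let $\{s,\dots,t\}$ be one of them. To see that it is a block, we show by induction that, for $s\leq i\leq t$,
\[
 T^{i-s}(e_s,k_s)=(e_i,k_i') \quad\text{for some } k_i' \text{ with}\quad |k_i'-k_i|\leq u_{i-1}-u_{s-1}.
\]
This is clear for $i=s$. Suppose it holds for some $i<t$. None of $s,\dots,i$ satisfies (B), so $u_i-u_{s-1}<q$. In particular,
\[
 x_i<q \quad\text{and}\quad |k_i'-k_i|<q.
\]
Since $i$ does not satisfy (A), there are two cases.
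\begin{itemize}
 \item If $k_i\leq a(e_i)-q$, then Lemma \ref{lem:Triangle} rules out a right turn, so $e_{i+1}=e_i^-$. Also $k_i'\leq a(e_i)$, so $T$ sends $(e_i,k_i')$ to the gate $e_i^-$.
 \item If $k_i>a(e_i)+q$, then Lemma \ref{lem:Triangle} rules out a left turn, so $e_{i+1}=e_i^+$. Also $k_i'>a(e_i)$, so $T$ sends $(e_i,k_i')$ to the gate $e_i^+$.
\end{itemize}
In both cases $T(e_i,k_i')=(e_{i+1},k_{i+1}')$ for some $k'_{i+1}$. By Lemma \ref{lem:Triangle}, the increments $k_{i+1}'-k_i'$ and $k_{i+1}-k_i$ differ by at most $x_i$. Therefore
\[
 |k_{i+1}'-k_{i+1}|\leq |k_i'-k_i|+x_i\leq u_i-u_{s-1},
\]
which completes the induction.
\end{proof}

\section{Size of $\P_Z(L,K)$}
\label{sec:Size}

\begin{proof}[Proof of Theorem \ref{thm:Closed}]
Given $\gamma\in\P_Z(L,K)$, record the $2E$ numbers $w(e)$ and $a(e)$. Then, for each block $\{s,\dots,t\}$ of Lemma \ref{lem:Blocks} in order, record the triple $(e_s,k_s,t-s+1)$. Pad the list with triples whose last entry is $0$, so that there are exactly $(2E+3)q$ triples.

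The first $2E$ numbers determine $T$. Iterating $T$ from $(e_s,k_s)$ gives the gates of each block. So the list determines the itinerary, and hence $\gamma$. By \eqref{eq:Length}, each entry ranges over a fixed set of at most $CL$ values. Since $K\geq1$, we have $q\leq 2\sqrt K$, and the number of entries is
\[
 2E+3(2E+3)q\leq (14E+18)\sqrt K.
\]
If $\P_Z(L,K)$ is non-empty, then $CL\geq 1$. So in all cases
\[
 \#\P_Z(L,K)\leq (CL)^{(14E+18)\sqrt K}. \qedhere
\]
\end{proof}

\end{document}
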